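\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\e}{{\mathfrak e}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fd}{{\mathfrak d}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\Pf}{{\bf Proof: }}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Sym}{\operatorname{Sym}}
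\numberwithin{equation}{section}

\begin{document}
\title{Relations among the Chern Classes of a Generalized Kummer Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K_n$ be the generalized Kummer variety of dimension $2n$. It is a hyper-K\"ahler resolution of a flat orbifold. Let $\{\kappa_\mu\}$ be the basis of $\Q[c_2,c_4,\dots]$ which is dual to the products $K_{\mu_1}\times\cdots\times K_{\mu_l}$. We prove that $\kappa_\mu$ vanishes in the cohomology ring, and in the Chow ring, of $K_n$ if and only if $\sum(\mu_i+1)>n+1$. Equivalently, every characteristic class of $K_n$ is a sum over the isotropy types of the orbifold, in which each type enters only through the Chern numbers of a product of generalized Kummer varieties. For example, the Hirzebruch polynomial $L_k(c_2,c_4,\dots,c_{2k})$ vanishes on $K_n$ exactly when $2k>n+1$. We also prove that the Chern classes satisfy no relation in lower degree. The proof uses the algebra $\cA\{\Sigma_N\}$ of Lehn and Sorger and a quadratic identity shared by all multiplicative classes.
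\end{abstract}
\maketitle

\section{{\bf Introduction}}

According to Ruan's conjecture \cite{R}, the cohomology ring of a hyper-K\"ahler resolution can be read off from the orbifold which it resolves. For the Hilbert scheme $Y^{[N]}$ of a projective surface with numerically trivial canonical class, this follows from the work of Lehn and Sorger \cite{LS} and of Fantechi and G\"ottsche \cite{FG}, in which both rings are described by an explicit algebra $\cA\{\Sigma_N\}$. Matsumura \cite{M} extended this description to wreath product orbifolds.

These theorems determine the ring, but they do not describe its subring generated by the Chern classes. The problem is sharpest for the generalized Kummer variety $K_n$ of an Abelian surface $A$ \cite{Be}. It resolves the quotient of the torus $\{a\in A^{n+1}\mid\sum a_i=0\}$ by $\Sigma_{n+1}$. This orbifold is flat, so the Chern classes of $K_n$ come entirely from the singular strata. We ask which invariants of the strata determine them, and which relations they satisfy.

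The Chern numbers of $K_n$ can be computed by localization \cite{Ni}. Boissi\`ere and Nieper-Wi{\ss}kirchen \cite{BN} expressed the multiplicative classes of $Y^{[N]}$ by universal formulas, and evaluated the coefficients which are visible on $\C^2$. Carlsson and Okounkov \cite{CO} gave a procedure for computing integrals against a single Chern class. Oberdieck, Song and Voisin \cite{OSV} proved that the products $K_\mu:=K_{\mu_1}\times\cdots\times K_{\mu_l}$ form a basis of the rational cobordism classes without odd Chern numbers. Voisin \cite{V} studied vanishing relations which involve the class of a Lagrangian fibration. We know of no earlier family of relations among the Chern classes alone, below the top degree, which exists in all large dimensions.

By \cite{OSV}, there is a unique homogeneous basis $\{\kappa_\mu\}$ of $\Q[c_2,c_4,\dots]$, indexed by partitions, such that $\int_{K_\nu}\kappa_\mu=\delta_{\mu\nu}$. Put $\|\mu\|:=\sum_i(\mu_i+1)$. Our main result, Theorem \ref{main}, is that
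\[
\kappa_\mu=0\ \text{ in }H^*(K_n,\Q)\quad\Longleftrightarrow\quad\|\mu\|>n+1 .
\]
The same holds in the rational Chow ring. The partitions with $\|\mu\|\le n+1$ index the isotropy groups $\prod_i\Sigma_{\mu_i+1}$ of the orbifold. Hence, for every polynomial $P$ in the Chern classes,
\begin{equation}\label{intro}
P(K_n)=\sum_{\|\mu\|\le n+1}\Big(\int_{K_\mu}P\Big)\,\kappa_\mu(K_n)
\end{equation}
is a sum over the isotropy types. In particular, $P$ vanishes on $K_n$ as a cohomology class as soon as finitely many Chern numbers vanish. On the untwisted sector, Equation (\ref{intro}) is an easy consequence of the universal formulas. The content of the theorem is that it also holds on all the twisted sectors.

The simplest of these relations is
\[
L_k(c_2,c_4,\dots,c_{2k})=0\ \text{ on }K_n\qquad\text{for }2k>n+1,
\]
where $L_k$ is Hirzebruch's signature polynomial with $c_{2i}$ in place of the $i$-th Pontryagin class. The bound is optimal, since there is no relation at all in $H^{4k}(K_n)$ when $2k\le n+1$ (Theorem \ref{sharp}).

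The proof rests on Theorem \ref{ward}. The integrals of a multiplicative class against tautological classes are governed by one power series $F$, and we show that $F$ satisfies quadratic differential equations \emph{in which the multiplicative class does not appear}. These equations express every such integral as a polynomial in the genera of the $K_m$, with control of the number of points. We derive them from a loop equation for partitions, of the kind used by Nekrasov \cite{Ne} and by Borodin, Gorin and Guionnet \cite{BGG}.

Two questions are left open. We obtain all the relations which hold simultaneously on the $K_\nu$ with $\|\nu\|\le n+1$, but we do not find all the relations on $K_n$ alone when $2k>n+2$. We also do not prove the positivity of the Chern numbers of $K_n$, which motivated this work.

The paper is arranged as follows. Section \ref{sec:LS} collects what we need about $\cA\{\Sigma_N\}$. In Section \ref{sec:classes}, we write the characteristic classes in this algebra and define $F$. Section \ref{sec:ward} contains the quadratic identity. We prove the relations in Section \ref{sec:rel} and their sharpness in Section \ref{sec:sharp}. Sections \ref{sec:ex1} and \ref{sec:ex2} are devoted to examples, and Section \ref{sec:pos} to the positivity problem.

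\section{{\bf The Lehn and Sorger algebra of a flat surface}}\label{sec:LS}

All coefficients are rational, and signs follow the Koszul rule. Let $Y$ be an Abelian or a bielliptic surface, so that $c_1(Y)=c_2(Y)=0$. Such a surface is a free quotient $X/G$ of an Abelian surface, and $Y^{[N]}$ is a crepant resolution of $X^N/(G^N\rtimes\Sigma_N)$.

\begin{notation}
Let $\cA:=H^*(Y)$, with the trace $T:=-\int_Y$. For a finite set $J$, let $\bm_*:\cA\to\cA^{\otimes J}$ be adjoint to the multiplication. The Euler class of $\cA$ is $\e=-c_2(Y)=0$. Let $[N]:=\{1,\dots,N\}$, and let $o(\sigma)$ be the set of cycles of $\sigma\in\Sigma_N$. In
\[
\cA\{\Sigma_N\}:=\bigoplus_{\sigma\in\Sigma_N}\cA^{\otimes o(\sigma)}\cdot\sigma,
\]
let $\gamma^{(i)}\in\cA^{\otimes N}\cdot id$ be the class $\gamma$ placed in the $i$-th factor, and let $s_{ij}:=1\cdot(ij)$.
\end{notation}

We use the following properties of the associative product defined in \cite[Section 2]{LS}.
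\begin{itemize}
\item[i)] $\Sigma_N$ acts by algebra automorphisms, by relabeling. The subalgebra $\cA^{\otimes N}\cdot id$ is central in the graded sense, and $\gamma^{(i)}$ acts on $\cA^{\otimes o(\sigma)}$ through the factor of the cycle containing $i$.
\item[ii)] If $i$ and $j$ lie in different cycles of $\sigma$, then multiplication by $s_{ij}$ multiplies the two corresponding factors of $\cA^{\otimes o(\sigma)}$. If they lie in the same cycle, it applies $\bm_*:\cA\to\cA\otimes\cA$ to the factor of that cycle.
\item[iii)] $s_{ij}\,x={}^{(ij)}x\,s_{ij}$ for all $x$, where ${}^{(ij)}x$ is the image of $x$ under the action of $(ij)$.
\end{itemize}
In particular, $\Delta_{ij}:=s_{ij}^2$ is minus the class of the diagonal $\{y_i=y_j\}\subset Y^N$. It is central and $\Delta_{ij}^2=0$.

\begin{thm}[\cite{LS}]\label{LS}
There are ring isomorphisms $H^*(Y^{[N]})\cong\cA\{\Sigma_N\}^{\Sigma_N}$ with the following properties. The class $c_1(\cO^{[N]})$ corresponds to $\sum_{i<j}s_{ij}$. Up to a nonzero factor depending only on $N$, Nakajima's operator $\fq_1(\alpha)$ corresponds to $x\mapsto\Sym(\alpha^{(N+1)}x)$, where $\Sym$ is the sum over $\Sigma_{N+1}$. If $x_{id}$ is the untwisted component of $x$, then
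\[
\int_{Y^{[N]}}x=\frac{(-1)^N}{N!}\,T^{\otimes N}(x_{id}).
\]
\end{thm}

Here we have fixed the sign of $c_1(\cO^{[N]})$ by means of the automorphism $x\sigma\mapsto\operatorname{sgn}(\sigma)\,x\sigma$.

A word $w$ in transpositions defines a graph on $[N]$ and an element $s_w$ of $\cA\{\Sigma_N\}$. Let $\sigma$ be the product of $w$ in $\Sigma_N$. If a connected component $B$ of the graph carries $m_B$ letters of $w$, define its \emph{genus} $g_B$ by
\begin{equation}\label{genus}
2g_B=m_B+2-|B|-|o(\sigma|_B)|.
\end{equation}

\begin{lem}\label{words}
Each $g_B$ is a non-negative integer, and $s_w=\big(\bigotimes_B\bm_*(\e^{g_B})\big)\cdot\sigma$, where the factor of $B$ lies in $\cA^{\otimes o(\sigma|_B)}$. In particular, $s_w=0$ unless every component has genus zero.
\end{lem}
\Pf Append one transposition at a time and use ii). If it joins two components, the genera add and the Frobenius relation gives the formula. If it cuts a cycle, the genus is unchanged and we use coassociativity. If it joins two cycles of one component, the genus increases by one and the factor of that component is multiplied by $\e$. \qed

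\section{{\bf Characteristic classes in the Lehn and Sorger algebra}}\label{sec:classes}

\begin{defn}
Let $J_i:=\sum_{a<i}s_{ai}$. For $\gamma\in\cA$ and $j\ge0$, let $O_j(\gamma):=\sum_{i=1}^N\gamma^{(i)}J_i^{\,j}$.
\end{defn}

The link between these Jucys--Murphy elements and tautological classes is due to Lascoux and Thibon \cite{LT} and to Qin and Wang \cite{QW}. We include a proof in our conventions. Let $\Xi\subset Y^{[N]}\times Y$ be the universal subscheme and let $p$ be the projection to $Y^{[N]}$.

\begin{prop}\label{taut}
The $J_i$ commute, the $O_j(\gamma)$ are $\Sigma_N$-invariant, and
\begin{equation}\label{eq:taut}
p_*\big(\ch(\cO_\Xi)\cdot\gamma\big)=\sum_{j\ge0}\frac{O_j(\gamma)}{j!}.
\end{equation}
The classes $O_j(\gamma)$ generate the ring $H^*(Y^{[N]})$.
\end{prop}
\Pf If $a<i<k$, then $J_k$ is fixed by $(ai)$, so it commutes with $s_{ai}$ by iii). Hence the $J_i$ commute. Put $s:=s_{i,i+1}$. The transposition $(i,i+1)$ sends $J_i$ to $J_{i+1}-s$ and $J_{i+1}$ to $J_i+s$, and it fixes the other $J_k$. It fixes $J_i+J_{i+1}$, and it fixes $J_iJ_{i+1}$ because $sJ_i=(J_{i+1}-s)s$. Therefore it fixes $J_i^j+J_{i+1}^j$. Since $(\gamma^{(i)}-\gamma^{(i+1)})s=0$, it also fixes
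\[
\gamma^{(i)}J_i^j+\gamma^{(i+1)}J_{i+1}^j=\gamma^{(i+1)}(J_i^j+J_{i+1}^j)+(\gamma^{(i)}-\gamma^{(i+1)})J_i^j .
\]
This proves the invariance.

Let $\fd$ be multiplication by $c_1(\cO^{[N]})=\sum_iJ_i$, and let $\mathfrak G(\gamma)$ be multiplication by the left-hand side of (\ref{eq:taut}). By \cite{L,LQW},
\begin{equation}\label{comm}
[\mathfrak G(\gamma),\fq_1(\alpha)]=\exp(\ad\fd)\,\fq_1(\gamma\alpha),
\end{equation}
and $\bigoplus_NH^*(Y^{[N]})$ is generated from the vacuum by $\fd$ and the $\fq_1(\alpha)$. Multiplication by an invariant element commutes with $\Sym$. So, up to the factor in Theorem \ref{LS}, both $(\ad\fd)^j\fq_1(\gamma\alpha)$ and $[O_j(\gamma),\fq_1(\alpha)]$ send $x$ to $\Sym\big((\gamma\alpha)^{(N+1)}J_{N+1}^jx\big)$. Thus multiplication by the right-hand side of (\ref{eq:taut}) also satisfies (\ref{comm}). The difference of the two operators kills the vacuum and commutes, in the graded sense, with $\fd$ and all $\fq_1(\alpha)$. Hence it is zero. The last claim is now the main theorem of \cite{LQW}. \qed

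\begin{defn}
Let $\Lambda:=\Q[c_2,c_4,\dots]$, where $c_{2k}$ has \emph{weight} $k$. Write the Chern roots as $\pm x_a$ and put $p_k:=\sum_ax_a^{2k}=\frac12(2k)!\,\ch_{2k}$. Let $\ell_1,\ell_2,\dots$ be variables, and put $L(x):=\sum_k\ell_kx^{2k}$ and $f:=e^L$. The \emph{universal multiplicative class} is
\[
\Phi:=\prod_af(x_a)=\exp\sum_{k\ge1}\ell_kp_k .
\]
\end{defn}

\begin{prop}\label{tangent}
In $\cA\{\Sigma_N\}\otimes\Q[\ell_1,\ell_2,\dots]$ we have
\[
\Phi(Y^{[N]})=\prod_if(J_i)\prod_{i<j}\big(1+\Delta_{ij}L''(J_i-J_j)\big).
\]
\end{prop}
\Pf Let $D_i\in\cA^{\otimes N}\otimes H^*(Y)$ be the class of the diagonal $\{y_i=y\}$. By Proposition \ref{taut}, $\ch(\cO_\Xi)=\sum_ie^{J_i}D_i$, and so $\ch(\cO_\Xi^\vee)=\sum_ie^{-J_i}D_i$. We have $p_*D_i=1$, $D_i^2=0$, and $p_*(D_iD_j)=-\Delta_{ij}$ for $i\ne j$. By \cite[Proposition 2.2]{EGL} and the Grothendieck--Riemann--Roch theorem,
\begin{align*}
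\ch(TY^{[N]})&=p_*\big(\ch\cO_\Xi+\ch\cO_\Xi^\vee-\ch\cO_\Xi\ch\cO_\Xi^\vee\big)\\
&=2\sum_i\cosh J_i+2\sum_{i<j}\Delta_{ij}\cosh(J_i-J_j).
\end{align*}
Since $J_i$ has complex degree one and $\Delta_{ij}$ has complex degree two, this gives $\sum_k\ell_kp_k=\sum_iL(J_i)+\sum_{i<j}\Delta_{ij}L''(J_i-J_j)$. Now exponentiate and use $\Delta_{ij}^2=0$. \qed

\begin{defn}
A \emph{diagram} on a finite ordered set consists of a set $E$ of two-element subsets, called \emph{links}, and a word $w=(u_1v_1)\cdots(u_rv_r)$ with $u_m<v_m$ and $v_1\le\dots\le v_r$. Its \emph{product} is the product of $w$. Its components and their genera are those of the word obtained by appending $(ij)(ij)$ to $w$ for each link $\{i,j\}$. Let $d_i$ be the number of $m$ with $v_m=i$. Given a power series $\phi$ and an even power series $\chi$, let $\wt(w,E)$ be the coefficient of $\prod_ix_i^{d_i}$ in
\[
\prod_i\phi(x_i)\prod_{\{i,j\}\in E}\chi(x_i-x_j).
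\]
\end{defn}

A diagram is the same thing as a set partition together with a connected diagram on each block, and $\wt$ is multiplicative over the blocks. Expanding Proposition \ref{tangent}, we obtain
\begin{equation}\label{expand}
\Phi(Y^{[N]})=\sum_{(w,E)}\wt(w,E)\ s_w\prod_{\{i,j\}\in E}\Delta_{ij}\qquad(\phi=f,\ \chi=L'').
\end{equation}

\begin{defn}\label{defF}
Let $\cR:=\Q[\ell_1,\ell_2,\dots,t_1,t_2,\dots]$, graded by $\deg\ell_k=2k$ and $\deg t_j=j$. Let $V(x):=\sum_{j\ge1}t_jx^j$. Taking $\phi=fe^V$ and $\chi=L''$, define
\[
F:=\sum_{N\ge1}\frac{q^N}{N!}\sum_{(w,E)}\wt(w,E)\ \in\ \cR[[q]],
\]
where the inner sum runs over the connected diagrams on $[N]$ of genus zero and trivial product. Let $\partial_0=D:=q\,\partial/\partial q$, and $\partial_j:=\partial/\partial t_j$ for $j\ge1$. We write $F_j=\partial_jF$, $F_{jk}=\partial_j\partial_kF$, and so on. Define the \emph{correlators} and the polynomials $b_N\in\Q[\ell_1,\ell_2,\dots]$ by
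\[
\langle j_1,\dots,j_m\rangle:=F_{j_1\cdots j_m}\big|_{t=0},\qquad F\big|_{t=0}=\sum_{N\ge1}b_N\frac{q^N}N .
\]
\end{defn}

We have $b_1=1$. The weight of a diagram has degree $r+2|E|$, so the coefficient of $q^N$ in $F$ has degree $2N-2$ by (\ref{genus}). In particular, $F_j$ tends to zero $q$-adically as $j\to\infty$.

\begin{prop}\label{integrals}
For homogeneous $\gamma_1,\dots,\gamma_m\in\cA$,
\[
\sum_{N\ge0}(-q)^N\int_{Y^{[N]}}\Phi\cdot\prod_{a=1}^mO_{j_a}(\gamma_a)=\sum_\pi\pm\prod_{I\in\pi}T\Big(\prod_{a\in I}\gamma_a\Big)\,\big\langle(j_a)_{a\in I}\big\rangle ,
\]
where $\pi$ runs over the set partitions of $[m]$ and $\pm$ is the Koszul sign. Moreover,
\begin{equation}\label{bN}
\int_{K_n}\Phi=(-1)^n(n+1)^3\,b_{n+1}.
\end{equation}
\end{prop}
\Pf The class $O_{j_a}(\gamma_a)$ marks a point $i$ with $\gamma_a$ and inserts $x_i^{j_a}$ in the weight in (\ref{expand}). By Theorem \ref{LS} and Lemma \ref{words}, a marked diagram contributes only if all its components have genus zero and trivial product. Each component then contributes its weight times the trace of the product of its marks. An unmarked component contributes $T(1)=0$. Since $\partial_j$ inserts $\sum_ix_i^j$ in the weight, summing over the components gives the first formula.

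Let $Y=A$, and let $\xi_1,\dots,\xi_4\in H^1(A)$ have as product the class of a point. The variety $K_n$ is a fiber of the summation map $A^{[n+1]}\to A$. So its normal bundle is trivial and its class is $\prod_aO_0(\xi_a)$, cf.\ \cite[Lemma 3.5]{OSV}. For these four classes the right-hand side of the first formula is $-D^4F|_{t=0}$, which gives (\ref{bN}). \qed

\section{{\bf The quadratic identity}}\label{sec:ward}

Let $S:=\sum_{i\ge1}i\,t_iF_{i-1}$ and $S_j:=\partial_jS$. This section proves the following theorem. Note that the variables $\ell_k$ do not occur in it explicitly.

\begin{thm}\label{ward}
For all $j,k\ge0$,
\[
\frac{F_{j+1,k}}{j+1}+\frac{F_{j,k+1}}{k+1}=F_{0j}\,S_k+F_{0k}\,S_j .
\]
\end{thm}

We first obtain $F$ from a sum over partitions. For a box $\square$ of a partition $\lambda$, let $h_\square$ be its hook length and $c_\square$ its content. Let $H_\lambda:=\prod_\square h_\square$. With a new variable $\hbar$, put
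\[
w_\lambda:=\prod_{\square\in\lambda}\frac{q\,f(\hbar h_\square)\,e^{V(\hbar c_\square)}}{\hbar^2h_\square^2},\qquad Z:=\sum_\lambda w_\lambda,\qquad\E[g]:=\frac1Z\sum_\lambda w_\lambda\,g(\lambda).
\]
Define $\chi_\hbar$ by $1+\hbar^2\chi_\hbar(x)=f(x+\hbar)f(x-\hbar)/f(x)^2$, so that $\chi_\hbar\equiv L''$ modulo $\hbar$. Let $C(z):=\sum_\square z^{c_\square}$. The two standard expressions for the character of the tangent space to $(\C^2)^{[N]}$ at $\lambda$ \cite[Chapter 5]{Na} give
\[
\sum_\square(z^{h_\square}+z^{-h_\square})=C(z)+C(z^{-1})+(z-2+z^{-1})\,C(z)C(z^{-1}).
\]
Since $L$ is even and $L(0)=0$, it follows that
\begin{equation}\label{hook}
\prod_\square f(\hbar h_\square)=\prod_\square f(\hbar)f(\hbar c_\square)\prod_{\{\square,\square'\}}\big(1+\hbar^2\chi_\hbar(\hbar c_\square-\hbar c_{\square'})\big),
\end{equation}
where the last product runs over unordered pairs of distinct boxes.

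\begin{lem}\label{limit}
The series $\hbar^2\log Z$ lies in $\cR[[\hbar,q]]$ and is congruent to $F$ modulo $\hbar$. If $P_j(\lambda):=\hbar^2\sum_\square(\hbar c_\square)^j$, then $\E[P_{j_1}\cdots P_{j_m}]$ lies in $\cR[[\hbar,q]]$ and is congruent to $F_{j_1}\cdots F_{j_m}$ modulo $\hbar$.
\end{lem}
\Pf Let $g$ be a symmetric polynomial in $N$ variables. Its value on the Jucys--Murphy elements of $\Q[\Sigma_N]$ acts on the irreducible representation $\lambda$ by the value $g(\lambda)$ on the contents. Hence its coefficient of the identity is $N!\sum_{\lambda\vdash N}g(\lambda)/H_\lambda^2$. By (\ref{hook}), we obtain
\[
Z=\sum_{N\ge0}\frac{q^N}{N!}\sum_{(w,E)}\hbar^{r+2|E|-2N}\wt(w,E)\qquad(\phi=f(\hbar)fe^V,\ \chi=\chi_\hbar),
\]
where the inner sum runs over all diagrams on $[N]$ with trivial product. So $\log Z$ is the same sum over the connected diagrams. For these, the exponent of $\hbar$ is $2g-2$, and the first claim follows. The second follows from $\E[P_{j_1}\cdots P_{j_m}]=Z^{-1}(\hbar^2\partial_{j_1})\cdots(\hbar^2\partial_{j_m})Z$. \qed

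\begin{notation}
Let $\cK:=\cR((x))[[q]]$ and $\cK_+:=\cR[[x]][[q]]$, and let $\Res$ denote the coefficient of $x^{-1}$. Define linear forms on power series in a variable $s$ by
\[
\rho(s^k):=F_k,\qquad\rho_j(s^k):=F_{jk},\qquad\tau(g):=g(0)+\rho(g'').
\]
The sums converge $q$-adically. Negative powers of $x-s$ are always expanded in non-negative powers of $s$. Put
\[
y:=x\exp\big(-\rho((x-s)^{-2})\big)\in\cK,\qquad R:=q\exp\big(V(x)+\tau(L(x-s))\big)\in\cK_+ .
\]
Since $y\equiv x$ modulo $q$, it is invertible in $\cK$.
\end{notation}

\begin{lem}\label{loop}
We have $y+R/y\in\cK_+$.
\end{lem}
\Pf For a partition $\lambda$, put
\begin{align*}
y_\lambda(x)&:=x\prod_\square\Big(1-\frac{\hbar^2}{(x-\hbar c_\square)^2}\Big),\\
R_\lambda(x)&:=q\,e^{V(x)}f(\hbar)f(x)\prod_\square\big(1+\hbar^2\chi_\hbar(x-\hbar c_\square)\big).
\end{align*}
The zeros of $y_\lambda$ are $\hbar$ times the contents of the addable boxes, and its poles are $\hbar$ times the contents of the removable boxes. All of them are simple. Let $\nu$ be obtained from $\lambda$ by adding a box of content $c$. By Kerov's formula for the transition probabilities \cite{Ke}, the residue of $1/y_\lambda$ at $\hbar c$ is $H_\lambda/H_\nu$. Since $y_\nu=y_\lambda\cdot(1-\hbar^2/(x-\hbar c)^2)$, the residue of $y_\nu$ at $\hbar c$ is $-\hbar^2H_\nu/H_\lambda$. By (\ref{hook}), $w_\nu/w_\lambda=\hbar^{-2}(H_\lambda/H_\nu)^2R_\lambda(\hbar c)$. Therefore
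\[
w_\nu\Res_{x=\hbar c}\,y_\nu+w_\lambda\Res_{x=\hbar c}\frac{R_\lambda}{y_\lambda}=0 .
\]
Multiply by $(\hbar c)^m$, where $m\ge0$, and sum over all pairs $(\lambda,\nu)$. In each degree of $\cR$, the series $R_\lambda$ is a polynomial in $x$. So we conclude that $\E[y_\lambda+R_\lambda/y_\lambda]$, expanded at $x=\infty$ in each degree, has no negative powers of $x$.

In each degree of $\cR$, each coefficient of the expansion of $y_\lambda+R_\lambda/y_\lambda$ is a polynomial in $q$, $\hbar$ and the $P_j$. By Lemma \ref{limit}, its expectation modulo $\hbar$ is obtained by setting $\hbar=0$ and $P_j=F_j$. This substitution turns $y_\lambda$ into $y$ and $R_\lambda$ into $R$. \qed

Put $U:=y-R/y$. Then $U\equiv x$ modulo $q$, and $U^2=(y+R/y)^2-4R$ lies in $\cK_+$.

\begin{lem}\label{primitive}
If $\omega\in U^{-1}\cK_+$ and $\Res\omega=0$, then $\omega=\partial_x\eta$ for some $\eta\in U\cK_+$.
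\end{lem}
\Pf Consider the $\cR[[q]]$-linear map $\cK_+\oplus\cR[[q]]\to\cK_+$ given by
\[
(g,c)\longmapsto U\partial_x(Ug)+c=U^2\partial_xg+\tfrac12\partial_x(U^2)\,g+c .
\]
Modulo $q$ it is $(g,c)\mapsto x\,\partial_x(xg)+c$, which is bijective. Hence it is bijective, and $\omega=\partial_x(Ug)+c/U$ for some $g$ and $c$. Since $\Res U^{-1}$ is a unit, $c=0$. \qed

\medskip
{\bf Proof of Theorem \ref{ward}: } For $\delta=\partial_x$ or $\delta=\partial_j$, put $\omega_\delta:=\delta y/y-\frac12\delta R/R$. We have $\delta R/R\in\cK_+$ and
\[
\delta(y+R/y)=U\omega_\delta+\tfrac12(y+R/y)\,\delta R/R .
\]
By Lemma \ref{loop}, $\omega_\delta\in U^{-1}\cK_+$. Explicitly,
\begin{align*}
\omega_{\partial_x}&=\tau\big((x-s)^{-1}\big)-\tfrac12\Big(V'(x)+\tau(L'(x-s))\Big),\\
\omega_{\partial_j}&=-\rho_j\big((x-s)^{-2}\big)-\tfrac12\Big(x^j+\rho_j(L''(x-s))\Big).
\end{align*}
The second series has no residue. By Lemma \ref{primitive}, there is $C_j\in\cR[[q]]$ such that
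\[
\eta_j:=\rho_j\big((x-s)^{-1}\big)-\tfrac12\theta_j\in U\cK_+,\qquad\theta_j(x):=\frac{x^{j+1}}{j+1}+\rho_j(L'(x-s))-C_j .
\]
Thus $\eta_j\eta_k$ and $\eta_j\omega_{\partial_x}$ lie in $\cK_+$, and their residues vanish. For $g\in\cK_+$ we have $\Res\big(g(x)\rho_j((x-s)^{-1})\big)=\rho_j(g)$, and similarly for $\tau$. We obtain
\[
\rho_j(\theta_k)+\rho_k(\theta_j)=0,\qquad\tau(\theta_j)+\rho_j\Big(V'(x)+\tau(L'(x-s))\Big)=0,
\]
where the outer linear forms act on the variable $x$. In each equation the two terms containing $L'$ cancel, because $L'$ is odd. What remains is
\[
\frac{F_{j,k+1}}{k+1}+\frac{F_{j+1,k}}{j+1}=C_kF_{0j}+C_jF_{0k},\qquad C_j=jF_{j-1}+\sum_{i\ge1}i\,t_iF_{j,i-1}=S_j .
\]
This proves the theorem. \qed

\section{{\bf The relations}}\label{sec:rel}

Let $\cB_N\subset\Q[\ell_1,\ell_2,\dots]$ be the linear span of the products $b_{\lambda_1}\cdots b_{\lambda_l}$, where $\lambda$ runs over the partitions of $N$. Let $\cB:=\prod_{N\ge1}\cB_N\,q^N$. It is closed under multiplication, and $D$ is invertible on it.

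\begin{prop}\label{poly}
Every correlator lies in $\cB$. Consequently,
\[
\Phi(Y^{[N]})\in\cB_N\otimes H^*(Y^{[N]}).
\]
\end{prop}
\Pf Call $j_1+\dots+j_m$ the level of $\langle j_1,\dots,j_m\rangle$. We argue by induction on the level $d$. The correlators of level zero are the series $D^mF|_{t=0}$, which lie in $\cB$. Let $d>0$. Theorem \ref{ward} with $k=0$ gives
\begin{align}
DF_1&=F_{00}S_0,\label{rec1}\\
\frac{DF_{j+1}}{j+1}&=-F_{1j}+F_{0j}S_0+F_{00}S_j\qquad(j\ge1).\label{rec2}
\end{align}
Apply derivatives $\partial_i$ to one of these equations so that the left-hand side has level $d$, and set $t=0$. The terms containing $S$ become linear combinations of products of two correlators whose levels add up to $d-2$. They lie in $\cB$ by induction. Thus (\ref{rec1}) shows that every correlator of level $d$ with an entry equal to $1$ lies in $\cB$. Then (\ref{rec2}) shows the same for those with an entry at least $2$.

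By Proposition \ref{integrals}, the integral over $Y^{[N]}$ of $\Phi$ times any monomial in the $O_j(\gamma)$ lies in $\cB_N$. These monomials span $H^*(Y^{[N]})$ by Proposition \ref{taut}. The second claim follows from Poincar\'e duality. \qed

\begin{thm}\label{main}
Let $N=n+1$, and let $\mu$ be a partition.
\begin{itemize}
\item[i)] If $\|\mu\|>N$, then $\kappa_\mu$ vanishes in $H^*(Y^{[N]})$, in the cohomology of every deformation of $K_n$, and in the Chow ring $CH^*(K_n)_\Q$.
\item[ii)] If $\|\mu\|\le N$, then $\kappa_\mu$ is nonzero in each of these rings. Its untwisted component in $\cA\{\Sigma_N\}$ is
\[
\prod_i\frac{\mu_i!}{(\mu_i+1)^3}\ \sum_\pi\,[Y^\pi],
\]
where $\pi$ runs over the set partitions of $[N]$ whose blocks with more than one element have sizes $\mu_i+1$, and $Y^\pi\subset Y^N$ is the corresponding diagonal.
\end{itemize}
\end{thm}
\Pf By the definition of $\kappa_\mu$, the multiplicativity of $\Phi$, and (\ref{bN}),
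\begin{equation}\label{dual}
\Phi=\sum_\mu\Big(\int_{K_\mu}\Phi\Big)\kappa_\mu=\sum_\mu\kappa_\mu\prod_i(-1)^{\mu_i}(\mu_i+1)^3\,b_{\mu_i+1}.
\end{equation}
The coefficients of the polynomial $\int_{K_\mu}\Phi$ are, up to nonzero factors, the Chern character numbers of $K_\mu$. Hence the monomials $\prod_ib_{\mu_i+1}$ are linearly independent by \cite[Theorem 0.1]{OSV}. Since $b_1=1$, the space $\cB_N$ is spanned by those with $\|\mu\|\le N$. So Proposition \ref{poly} says that $\kappa_\mu(Y^{[N]})=0$ when $\|\mu\|>N$.

By (\ref{expand}) and Lemma \ref{words}, the untwisted component of $\Phi(Y^{[N]})$ is
\[
\sum_\pi\,[Y^\pi]\prod_{B\in\pi}(-1)^{|B|-1}(|B|-1)!\,b_{|B|},
\]
summed over all set partitions of $[N]$. Comparison with (\ref{dual}) gives the formula in ii). It is the class of a nonzero effective cycle, so it is not zero.

Translation gives a finite \'etale covering $A\times K_n\to A^{[N]}$ \cite{Be}. Hence an element of $\Lambda$ vanishes in $H^*(A^{[N]})$ if and only if it vanishes in $H^*(K_n)$. This condition is invariant under deformation. Finally, a polynomial in the Chern classes of $K_n$ which is numerically trivial is zero in $CH^*(K_n)_\Q$, by the theorem of Fu \cite{Fu}. \qed

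\begin{cor}\label{ideal}
Let $I_N\subset\Lambda$ be the span of the $\kappa_\mu$ with $\|\mu\|>N$. For $P\in\Lambda$, the following are equivalent:
\begin{itemize}
\item[i)] $P\in I_N$;
\item[ii)] $\int_{K_\nu}P=0$ for all $\nu$ with $\|\nu\|\le N$;
\item[iii)] $P=0$ in $H^*(K_\nu)$ for all $\nu$ with $\|\nu\|\le N$.
\end{itemize}
In particular, $I_N$ is an ideal, and the dimension of $\Lambda/I_N$ is the number of partitions of $N$.
\end{cor}
\Pf Conditions i) and ii) are equivalent by duality, and iii) implies ii). If $\|\nu\|\le N$, then $\Phi(K_\nu)=\bigotimes_i\Phi(K_{\nu_i})$ has its coefficients in $\cB_{\|\nu\|}\subset\cB_N$. By (\ref{dual}), i) implies iii). \qed

\section{{\bf Independence in low degree}}\label{sec:sharp}

The ideal $I_N$ has no element of weight $k$ when $2k\le N$. When $2k=N+1$, its part of weight $k$ is spanned by $\kappa_{(1^k)}$. We show that there are no further relations on $K_n$ in this range.

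\begin{thm}\label{sharp}
Let $\Lambda_k\subset\Lambda$ be the part of weight $k$. The map $\Lambda_k\to H^{4k}(K_n)$ is injective if $2k\le n+1$. If $2k=n+2$, its kernel is spanned by $\kappa_{(1^k)}$.
\end{thm}

For $\epsilon\in\{0,1\}$ and $j>\epsilon$, let $\sigma_{j,\epsilon}$ be the permutation of $[2j-\epsilon]$ which fixes the first $1+\epsilon$ points and shifts the others cyclically. We call the latter cycle the \emph{long cycle}. It has odd length $2j-1-2\epsilon$, possibly one. Let $A_{j,\epsilon}$ be the total weight in (\ref{expand}) of the connected diagrams of genus zero with product $\sigma_{j,\epsilon}$. It has degree $2j$ by (\ref{genus}).

\begin{lem}\label{linear}
The coefficient of $\ell_j$ in $A_{j,\epsilon}$ is positive.
\end{lem}
\Pf Two kinds of diagrams contribute. Those with no link and only one nonzero $d_i$ contribute $1$. Such a diagram exists. Indeed, with $v=2j-\epsilon$, take $(uv)(uv)$ for each $u\le1+\epsilon$, followed by the shortest factorization of the long cycle into transpositions containing $v$.

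The other diagrams have one link $\{u,v\}$, and $d_i=0$ for $i\ne u,v$. They contribute $2j(2j-1)\binom{2j-2}{d_u}(-1)^{d_u}$. Removing the link disconnects the diagram, since otherwise we would obtain a component of genus $-1$. The component of $u$ then carries exactly $d_u$ letters. Their product has only cycles of odd length, so $d_u$ is even. \qed

\medskip
{\bf Proof of Theorem \ref{sharp}: } We may work on $A^{[N]}$, where $N=n+1$. The rank of the map is the dimension of the space of polynomials $\varphi(\Phi)\in\Q[\ell_1,\ell_2,\dots]$, where $\varphi$ runs over the linear forms on $H^{4k}(A^{[N]})$. Given $\sigma\in\Sigma_N$ and a label $\gamma_c\in\cA$ for each cycle $c$, we use the linear form
\[
\varphi(x):=T^{\otimes o(\sigma)}\Big(x_\sigma\cdot\bigotimes_c\gamma_c\Big).
\]
By Lemma \ref{words}, a diagram with product $\sigma$ contributes to $\varphi(\Phi)$ only if each component has genus zero and the product of its labels is a nonzero multiple of $\xi_1\xi_2\xi_3\xi_4$.

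Let $2k\le N$, and let $\mu$ be a partition of $k$ with $l$ parts. Choose $\sigma$ so that $[N]$ consists, in this order, of
\begin{itemize}
\item $l$ fixed points labeled $\xi_2\xi_4$,
\item intervals of lengths $2\mu_i-1$, each shifted cyclically and labeled $\xi_1\xi_3$,
\item $N-2k$ fixed points labeled $\xi_1\xi_2\xi_3\xi_4$.
\end{itemize}
The last $N-2k$ points must be isolated, and each interval must be joined to exactly one of the first $l$ points. Hence $\varphi(\Phi)=\pm\,l!\prod_iA_{\mu_i,0}$.

Let $2k=N+1$ and $\mu_1\ge2$. Use the first two groups of cycles above for $\mu_2,\dots,\mu_l$. Add two initial fixed points labeled $\xi_1$ and $\xi_2$, and a final cyclically shifted interval of length $2\mu_1-3$ labeled $\xi_3\xi_4$. These three cycles must form a component. Hence $\varphi(\Phi)=\pm(l-1)!\,A_{\mu_1,1}\prod_{i\ge2}A_{\mu_i,0}$.

In both cases, by Lemma \ref{linear}, $\varphi(\Phi)$ is a nonzero multiple of $\prod_i\ell_{\mu_i}$ plus monomials with more than $l$ factors. These polynomials are therefore linearly independent. So the rank is $\dim\Lambda_k$ in the first case and at least $\dim\Lambda_k-1$ in the second. Theorem \ref{main} completes the proof. \qed

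\section{{\bf Example : the Hirzebruch polynomials}}\label{sec:ex1}

Let $L_k$ be the $k$-th Hirzebruch $L$-polynomial.

\begin{cor}\label{Lpoly}
We have $\kappa_{(1^k)}=8^{-k}L_k(c_2,c_4,\dots,c_{2k})$. Hence $L_k(c_2,\dots,c_{2k})$ vanishes on $K_n$ if and only if $2k>n+1$.
\end{cor}
\Pf Take $f(x)=x/\tanh x$ and $t=0$. Since the total Chern class is $\prod_a(1-x_a^2)$, we have $\Phi=\sum_k(-1)^kL_k(c_2,\dots,c_{2k})$. We use the identity
\[
\sum_\lambda\prod_{\square\in\lambda}\frac{v}{h_\square}\cdot\frac{1+z^{h_\square}}{1-z^{h_\square}}=\exp\Big(\frac{1+z}{1-z}\,v+\frac{v^2}2\Big),
\]
which is a specialization of Kawanaka's identity \cite{Ka}; see also \cite{CLPS}. With $z=e^{-2\hbar}$ and $v=q/\hbar$, its left-hand side is $Z$. By Lemma \ref{limit}, $F=q+q^2/2$. Thus $b_2=1$, and $b_N=0$ for $N\ge3$. Equation (\ref{dual}) becomes $\Phi=\sum_k(-8)^k\kappa_{(1^k)}$. \qed

\section{{\bf Example : small dimensions}}\label{sec:ex2}

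The quadratic identity also gives a recursion for the $b_N$, and hence for all the relations.

\begin{prop}\label{ode}
Set $t=0$. Define $u_0:=1$ and series $u_j$ without constant term by
\[
D^2u_{j+1}=\Big(\sum_NN^2b_Nq^N\Big)u_j\qquad(j\ge0).
\]
Then
\[
\frac{\partial F}{\partial\ell_k}=\frac{(2k)!}2\sum_{i+j=k+1}u_iu_j .
\]
\end{prop}
\Pf At $t=0$ we have $S_0=0$ and $S_j=jF_{j-1}$. Applying $\partial_j$ to (\ref{rec1}) gives $DF_{1j}=jF_{00}\,DF_{j-1}$. Applying $D$ to (\ref{rec2}) then gives $D^2F_{j+1}=j(j+1)F_{000}F_{j-1}$. Hence $u_{j+1}=F_{2j}/(2j)!$. Also $F_j=0$ for odd $j$, by degree. Equation (\ref{hook}) and Lemma \ref{limit} give
\[
\frac{\partial F}{\partial\ell_k}=F_{2k}+k(2k-1)\sum_{a+a'=2k-2}(-1)^a\binom{2k-2}aF_aF_{a'},
\]
which is the stated formula. \qed

\begin{rem}
The equation for $\sum_ju_jz^{2j}$ has the same shape as the Kaneko--Zagier equation in the Gromov--Witten theory of K3 surfaces \cite{IOP}.
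\end{rem}

The first terms are
\[
b_2=3\ell_1,\qquad b_3=14\ell_1^2+20\ell_2,\qquad b_4=\tfrac{236}3\ell_1^3+260\ell_1\ell_2+175\ell_3 .
\]
The first relation below the top degree occurs on $K_4$. In $H^{12}(K_4)$,
\[
62c_6-13c_2c_4+2c_2^3=0 .
\]
In $H^{16}(K_5)$, the classes $\kappa_{(1,1,1,1)}$ and $\kappa_{(2,1,1)}$ vanish. Equivalently,
\begin{align*}
381c_8-71c_2c_6-19c_4^2+22c_2^2c_4-3c_2^4&=0,\\
16446c_8-1742c_2c_6-334c_4^2+223c_2^2c_4&=0 .
\end{align*}
After multiplication by $c_2$, these three relations can be checked against the Chern numbers in \cite{Ni}. On $K_4$,
\[
c_2c_6=37500,\qquad c_2^2c_4=405000,\qquad c_2^4=1470000 .
\]
On $K_5$,
\begin{gather*}
c_2c_8=142560,\qquad c_2^2c_6=3141504,\qquad c_2c_4^2=8141472,\\
c_2^3c_4=26220672,\qquad c_2^5=84478464 .
\end{gather*}

\section{{\bf Positivity of Chern numbers}}\label{sec:pos}

All the computed Chern numbers $\int_{K_n}c_{2k_1}\cdots c_{2k_r}$ are positive, and it is expected that this is always so \cite{Ni,OSV}. The corresponding sign rule for Chern characters is \cite[Proposition 3.7]{OSV}. The classes $\kappa_\mu$ suggest a refinement.

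\begin{conj}\label{conj}
We have $\int_{K_n}\kappa_\mu\kappa_\nu\ge0$ for all $\mu$, $\nu$ and $n$.
\end{conj}

On a product of manifolds, $\kappa_\mu$ is the sum of the products $\kappa_{\mu'}\otimes\kappa_{\mu''}$ over all pairs with $\mu'\cup\mu''=\mu$. Hence the conjecture says that the basis $\{\kappa_\mu\}$ has non-negative structure constants. The coefficient of $\kappa_\mu$ in the total Chern class is the Euler number of $K_\mu$, which is positive. So the conjecture implies that every Chern number of $K_n$ is non-negative.

\begin{rem}
We have not proved Conjecture \ref{conj}, but two cases follow from this paper. First, it holds when $\nu=(k)$ has one part. Indeed, $\kappa_{(k)}$ is a multiple of $p_k$, and $\partial b_N/\partial\ell_k$ is a polynomial in the $b_i$ with non-negative coefficients by Proposition \ref{ode}. Second, by Theorem \ref{main}, the integral vanishes unless $\|\mu\|\le n+1$ and $\|\nu\|\le n+1$. Since $\sum\mu_i+\sum\nu_j=n$, this means that the numbers $\mu_i+1$ and $\nu_j+1$ are the degrees of the inner white and inner black vertices of a bipartite tree with $n+1$ edges. The same trees index the terms of the multiplicative convolution of Nica and Speicher \cite{NS}, whose coefficients are positive.
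\end{rem}

\end{document}
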